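\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\eq{\leftrightarrow}
\newcommand\fii{\varphi}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\lh[1]{\lvert#1\rvert}
\newcommand\sset{\subseteq}
\newcommand\nul{\varnothing}
\newcommand\ob[1]{\overline{#1}}
\newcommand\ax[1]{\mathrm{#1}}
\newcommand\vs{\mathit{VS}}
\newcommand\pw{\mathcal P}
\newcommand\fP{\mathsf P}
\newcommand\sA{\mathbf A}
\newcommand\sH{\mathbf H}
\newcommand\sM{\mathbf M}
\DeclareMathOperator\Th{Th}
\DeclareMathOperator\hgt{ht}
\DeclareMathOperator\wid{wd}
\DeclareMathOperator\dep{dp}
\DeclareMathOperator\tm{tm}
\newcommand\step[1]{\par\medskip\noindent\textbf{#1.}\ }
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\textup{\theenumi}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
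\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{The fragments of ZFC with decidable completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which sets of axioms of ZFC are essentially undecidable. In the presence of the empty set, these are
exactly the sets that contain pairing and union, power set and separation, power set and replacement, or infinity and
replacement. Every other such fragment holds in one of six explicit transitive models whose first-order theories are
decidable. The main step is to show that extensionality, pairing, power set, infinity, foundation, and choice have a
common model with a decidable theory.
\end{abstract}

\section{Introduction}

A consistent theory is \emph{essentially undecidable} if it has no consistent decidable extension. For recursively
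axiomatized theories, this amounts to the conclusion of the first incompleteness theorem: no completion is recursively
axiomatizable. Very little set theory is needed to get there. Szmielew and Tarski found that extensionality, the empty
set, and the operation $x\cup\{y\}$ suffice \cite{tmr,col-hal}, and Vaught~\cite{vaught} reduced the requirements to
the theory $\vs$ with axioms
\[\tag{$\ax V_n$}\forall x_0,\dots,x_{n-1}\:\exists y\:\forall t\:\Bigl(t\in y\eq\bigvee_{i<n}t=x_i\Bigr),
\qquad n\in\omega.\]
Work on weak set theories usually starts above this threshold. For instance, all systems in Chen's recent
classification by interpretability~\cite{chen} include pairing and union. See Visser~\cite{visser} for a discussion of
the weakest theories of sets.

Much less is known below the threshold. Malcev~\cite{malcev} proved that term algebras have decidable theories, which
shows that pairing alone is harmless. Je\v r\'abek~\cite{jer} obtained a properly set-theoretic example, the
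structure $\sH_k$ of sets hereditarily of size at most~$k$. For $k\ge2$, it satisfies all axioms of ZFC except union,
power set, and infinity, and its theory is decidable. It is natural to ask how much of ZFC a complete decidable theory
can contain.

We answer this question for all combinations of the usual axioms. If the empty set axiom is assumed, a fragment of ZFC
is essentially undecidable if and only if it includes one of the four pairs
\[\begin{array}{ll}
\text{pairing and union,}&\text{power set and separation,}\\
\text{infinity and replacement,}\qquad&\text{power set and replacement.}
\end{array}\]
Extensionality, foundation, and choice make no difference. The full statement, which does not assume the empty set, is
Theorem~\ref{thm:class}. The undecidability half uses standard arguments, given in Section~\ref{sec:undec}. For the
other half, there are six maximal fragments to consider. Three have classical models with decidable theories, and a
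fourth is covered by~\cite{jer}. The remaining two require new structures.

The first of these, treated in Section~\ref{sec:sep}, satisfies pairing, infinity, and full separation. Its analysis
combines the method of~\cite{jer} with B\"uchi's theorem~\cite{buchi}. The second is the main subject of the paper: in
Section~\ref{sec:pow}, we construct for each $k\ge2$ a transitive model $\sM_k$ of $(\ax V_k)$, power set, infinity,
and choice, and prove that its theory is decidable. Both theories have the least complexity allowed by the lower bound
of Ferrante and Rackoff~\cite{ferr-rack} for theories with pairing.

The power set axiom changes the nature of the problem. In a term algebra, or in~$\sH_k$, a formula inspects its
arguments only to a bounded depth. In~$\sM_k$, already the atomic formula $u\in w$ looks arbitrarily deep: when $w$ is
the $j$-fold power set of $\{x,y\}$, it says that every descending $\in$-chain of length~$j$ from~$u$ ends in $x$
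or~$y$. This comes close to the subterm relation, which makes term algebras undecidable~\cite{venk}. What saves us is
that such tests can only detect levels of~$u$ that contain few distinct sets. We show that the stretches between these
levels can be replaced with standard ones of bounded width, after which the sets can be handled by finite automata.

\section{Essential undecidability}\label{sec:undec}

Formulations of an axiom that are equivalent over ZF need not be equivalent on their own, so we begin by fixing them.
We use the versions that specify the elements of the new set exactly, and Zermelo's form of choice.
\begin{Def}\label{def:ax}
We work in first-order logic with equality in the language $\p{{\in}}$. A \emph{fragment} of ZFC is any subset of the
following list, where schemata may have parameters.
\begin{itemize}
\item $\ax{Ext}$: sets with the same elements are equal.
\item $\ax{Emp}$ and $\ax{Pair}$: the axioms $(\ax V_0)$ and $(\ax V_2)$, respectively.
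\item $\ax{Un}$: $\forall x\,\exists y\,\forall t\,(t\in y\eq\exists z\,(t\in z\land z\in x))$.
\item $\ax{Pow}$: $\forall x\,\exists y\,\forall t\,(t\in y\eq t\sset x)$.
\item $\ax{Inf}$: some set contains an empty set, and with each~$x$, a $y$ such that
$\forall t\,(t\in y\eq t\in x\lor t=x)$.
\item $\ax{Sep}$: $\forall x\,\exists y\,\forall t\,(t\in y\eq t\in x\land\fii(t))$.
\item $\ax{Rep}$: if each $z\in x$ has at most one $t$ with $\fii(z,t)$, then
$\exists y\,\forall t\,(t\in y\eq\exists z\in x\,\fii(z,t))$.
\item $\ax{Fnd}$: every nonempty set has an element disjoint from it.
\item $\ax{AC}$: for every set $x$ of pairwise disjoint nonempty sets, some set has exactly one element in common with
each member of~$x$.
\end{itemize}
\end{Def}

Note that $\ax{Rep}$ implies $\ax{Sep}$, and that $\ax{Sep}$ and $\ax{Inf}$ each imply $\ax{Emp}$. Over $\ax{Emp}$, the
schema $\ax{Rep}$ is equivalent to its version for total functions.

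Let $\eta(x,y,z)$ say that $z$ contains a Kuratowski pair of $x$ and~$y$. That is, some element of~$z$ has exactly the
elements $s,t$, where $s$ has only the element~$x$, and $t$ has exactly the elements $x,y$. Such a pair determines $x$
and~$y$ even without extensionality.
\begin{Lem}\label{lem:code}
Let $T$ be a consistent theory. Assume that for each~$n$, every model of~$T$ has an $n$-element subset $X$ such that
all binary relations on~$X$ are defined by $\eta(x,y,z)$ for suitable values of~$z$. Then $T$ is essentially
undecidable.
\end{Lem}
\begin{proof}
Parameters $z,z'$ determine a structure with domain $\{x:\eta(x,x,z)\}$ and the binary relation induced by
$\eta(x,y,z')$. For a sentence $\psi$ about one binary relation, let $\psi^*$ assert that $\psi$ holds in all nonempty
structures of this form. If $\psi$ is valid, then $T\vdash\psi^*$. If $\psi$ fails in a finite structure, then
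$T\vdash\neg\psi^*$. These two sets of sentences are recursively inseparable by Trakhtenbrot's theorem
(see~\cite{bgg}), while a consistent decidable extension of~$T$ would separate them.
\end{proof}
\begin{Prop}\label{prop:undec}
The following fragments are essentially undecidable:
\begin{enumerate}
\item $\ax{Pair}+\ax{Un}$ together with any one of $\ax{Emp}$, $\ax{Inf}$, $\ax{Sep}$, $\ax{Rep}$, $\ax{Fnd}$;
\item $\ax{Inf}+\ax{Rep}$;
\item $\ax{Pow}+\ax{Sep}$ and $\ax{Pow}+\ax{Rep}$.
\end{enumerate}
\end{Prop}
\begin{proof}
Consider a structure with at least two elements that satisfies $(\ax V_n)$ for all $n\ge1$. It is infinite, as
$2^m-1>m$ for $m\ge2$. Every nonempty finite relation is defined by $\eta$ from a set of pairs, and the empty relation
is defined from the singleton of a three-element set. Thus, the condition of Lemma~\ref{lem:code} holds.

This applies to (i): pairing and union imply $(\ax V_n)$ for $n\ge1$, and the only one-element model of pairing,
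$x=\{x\}$, refutes each of the five additional axioms. It also applies to (ii). An inductive set has a member with
exactly $n$ elements for each~$n$, so it is infinite, and replacement maps it onto any given finite list.

For (iii), it is enough to treat $\ax{Pow}+\ax{Sep}$. If $a$ has at least $n$ elements, then a power set of~$a$ has at
least $n+1$, so there are sets with arbitrarily many elements. Let $X$ consist of $n$ elements of~$a$. Using separation
with finitely many parameters, we find singletons and doubletons from~$X$ in a power set of~$a$, their Kuratowski pairs
in the next power set, and any required relation as a subset of the latter.
\end{proof}

\section{Pairing and separation}\label{sec:sep}

Our decision procedures reduce to B\"uchi's theorem~\cite{buchi} that S1S, the monadic second-order theory of
$\p{\omega,{<}}$, is decidable. In particular, $\p{\pw(\omega),{\in}}$ has a decidable theory, since $X\in Y$ holds iff
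$X=\{i:i<n\}$ for some element $n$ of~$Y$. The reductions use the method of Ferrante and Rackoff~\cite{ferr-rack},
which we state in the form we need.
\begin{Lem}\label{lem:fr}
Let $\sA$ be a structure with a function $\|\cdot\|\colon A\to\omega$, and let $\sim_n$, $n\ge n_0$, be reflexive
symmetric relations between tuples of equal length. Assume:
\begin{enumerate}
\item Tuples related by $\sim_{n_0}$ satisfy the same atomic formulas.
\item Given $n\ge n_0$ and $l$, we can compute $N\ge n$ with the following property. If $\ob a\sim_N\ob b$ are
$l$-tuples, $\|b_i\|\le w$ for $i<l$, and $c\in A$, then $\ob a,c\sim_n\ob b,d$ for some $d$ with $\|d\|\le N(w+1)$.
\item Truth in $\sA$ is decidable for prenex sentences in which each quantifier is restricted to elements of norm at
most a given number.
\end{enumerate}
Then $\Th(\sA)$ is decidable.
\end{Lem}
\begin{proof}
Given a prenex sentence $Q_0x_0\dots Q_{r-1}x_{r-1}\,\theta$, let $\fii_l(x_0,\dots,x_{l-1})$ be the result of deleting
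its first $l$ quantifiers. Put $m_r=n_0$, and let $m_l$ be the number $N$ for $m_{l+1}$ and~$l$. By downward induction
on~$l$, tuples related by $\sim_{m_l}$ agree on~$\fii_l$. Put $w_0=0$ and $w_{l+1}=m_l(w_l+1)$. Applying (ii) with
$\ob b=\ob a$, we see that the truth of the sentence does not change if each $x_l$ is restricted to norm at
most~$w_{l+1}$.
\end{proof}

From now on, we fix $k\ge2$. Transitive sets are regarded as structures with the true membership relation.
\begin{Def}\label{def:ak}
Let $A_k$ be the smallest family that includes $\pw(\omega)$ and contains all its own subsets of size at most~$k$, and
put $\sA_k=\p{A_k,{\in}}$. Call the subsets of~$\omega$ \emph{basic}. In this section, we write $\gamma(x)=\nul$ and
$\|x\|=0$ if $x$ is basic, and $\gamma(x)=x$ and $\|x\|=1+\max_{y\in x}\|y\|$ otherwise. A \emph{path} is a sequence
with $x_{i+1}\in\gamma(x_i)$, and $C_n(\ob a)$ is the set of elements reachable from $\ob a$ in at most $n$ steps.

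For $n\ge1$, let $\ob a\approx_n\ob b$ if there is a bijection $f\colon C_n(\ob a)\to C_n(\ob b)$ such that
$f(\ob a)=\ob b$, $f(x)=x$ whenever $x$ or $f(x)$ is basic, and $\gamma(f(x))=f[\gamma(x)]$ for $x\in C_{n-1}(\ob a)$.
\end{Def}

The relations $\approx_n$ are reflexive and symmetric. They preserve atomic formulas, as elements of basic sets are
basic. The next lemma adapts the extension argument of~\cite{jer}.
\begin{Lem}\label{lem:ext-a}
Let $u=(l+1)k^{n+1}$, and let $\ob a\approx_{2u}\ob b$ be $l$-tuples with $\|b_i\|\le w$. For every $c\in A_k$, there
is $d\in A_k$ such that $\ob a,c\approx_n\ob b,d$ and $\|d\|\le u+w$.
\end{Lem}
\begin{proof}
Let $f$ witness $\ob a\approx_{2u}\ob b$, and put $U=C_n(\ob a,c)$. Since $\lh U\le u$, paths within $U$ have fewer
than $u$ steps. Call $x\in U$ \emph{old} if it is reachable from $\ob a$ within~$U$. Define $g\colon U\to A_k$
recursively by the first applicable clause:
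\[g(x)=\begin{cases}
f(x),&\text{$x$ is old,}\\
x,&\text{$x$ is basic,}\\
g[x],&x\sset U,\\
\{\lambda_x\},&\text{otherwise,}
\end{cases}\]
where the $\lambda_x$ are distinct infinite subsets of~$\omega$ outside $U\cup C_{2u}(\ob b)$. By induction, $g$ fixes
basic sets and takes other sets to non-basic sets.

We claim that $g(x)=f(z)$ implies $x=z$, provided that $z\in C_i(\ob a)$ and all paths from $x$ within~$U$ have fewer
than $2u-i$ steps. This is clear in the first two clauses. In the third, $g[x]=f[z]$, and we apply induction to the
elements. The fourth is impossible, as it would give $\lambda_x\in C_{2u}(\ob b)$.

It follows that $g$ is injective. Indeed, let $g(x)=g(y)$. If $x$ or $y$ is old, the claim gives $x=y$, and the case of
basic sets is trivial. If both fall under the third clause, we use induction. If one falls under the fourth, then $x=y$
because the $\lambda$'s are distinct and lie outside~$U$.

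For $x\in C_{n-1}(\ob a,c)$, we have $\gamma(x)\sset U$, and hence $\gamma(g(x))=g[\gamma(x)]$. Thus, $g$ witnesses
$\ob a,c\approx_n\ob b,d$ for $d=g(c)$. The third clause is nested fewer than $u$ times, so $\|d\|\le u+w$.
\end{proof}
\begin{Thm}\label{thm:ak}
The structure $\sA_k$ satisfies $\ax{Ext}$, $\ax{Emp}$, $(\ax V_k)$, $\ax{Inf}$, $\ax{Sep}$, $\ax{Fnd}$, and $\ax{AC}$,
and its theory is decidable.
\end{Thm}
\begin{proof}
The set $A_k$ is transitive, closed under subsets, and contains~$\omega$, which gives all the axioms except choice. A
disjoint family of nonempty sets in~$A_k$ has at most $k$ members, since nonzero ordinals are never disjoint. Its
transversals therefore belong to~$A_k$.

It remains to check condition (iii) of Lemma~\ref{lem:fr}. The sets of norm at most~$w$ are the values of finitely many
expressions, built from variables for basic sets by at most $w$ nested applications of $\{t_1,\dots,t_r\}$, $r\le k$.
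We may require that no compound subexpression has a basic value. This means that one of its arguments is compound, or
is a variable whose value is not a natural number. Under this condition, a compound expression is neither equal to a
basic set nor an element of one. By extensionality, atomic formulas between expressions then unfold into Boolean
combinations of atomic formulas between variables. We obtain an effective translation into S1S.
\end{proof}

\section{Pairing and power set}\label{sec:pow}

We now turn to the main model. It is obtained from the ordinals up to~$\omega$ by forming small sets and power sets,
where a power set collects only those subsets that are present in the model.
\begin{Def}\label{def:mk}
By recursion on rank, let $y\in M_k$ iff $y\sset M_k$ and one of the following holds:
\begin{itemize}
\item $\lh y\le k$;
\item $y$ is an ordinal $\le\omega$;
\item $y=P(x)$ for some $x\in y$, where $P(x)=\{u\in M_k:u\sset x\}$.
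\end{itemize}
The last clause only refers to sets of rank smaller than that of~$y$. We put $\sM_k=\p{M_k,{\in}}$.
\end{Def}
\begin{Lem}\label{lem:mk-ax}
$\sM_k$ satisfies $\ax{Ext}$, $\ax{Emp}$, $(\ax V_k)$, $\ax{Pow}$, $\ax{Inf}$, $\ax{Fnd}$, and $\ax{AC}$.
\end{Lem}
\begin{proof}
$M_k$ is transitive, contains~$\omega$, and is closed under $P$ and under forming sets of size at most~$k$. Every
member of size greater than~$k$ contains~$\nul$, so a family of nonempty sets has at most $k$ members. This gives
choice.
\end{proof}

Although elements of $M_k$ can be large, each is described by at most $k$ simpler ones.
\begin{Def}\label{def:terms}
\emph{Terms} are generated inductively, and are of four \emph{kinds}: a \emph{set term} is a set of at most $k$ terms;
a \emph{power term} is a formal expression $\fP x$, where $x$ is a term; a \emph{numeral} is a constant $n$,
$k<n<\omega$; and there is a constant~$\omega$. The ordinals $0,\dots,k$ are set terms. A term is \emph{admissible} if
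it has no subterm $\fP x$ where $x$ is a set term with $2^{\lh x}\le k$.

The set $\gamma(x)$ of \emph{generators} of a term is given by
\[\gamma(x)=x\text{ for set terms,}\qquad\gamma(\fP x)=\{x\},\qquad\gamma(n)=\{n-1\}\text{ for numerals,}\qquad
\gamma(\omega)=\{\omega\}.\]
Put $\gamma^0(x)=\{x\}$ and $\gamma^{i+1}(x)=\bigcup\{\gamma(y):y\in\gamma^i(x)\}$. The \emph{width} of $x$ is
$\wid(x)=\max_i\lh{\gamma^i(x)}$. The \emph{height} $\hgt(x)$ is $0$ for $\nul$ and~$\omega$, and
$1+\max\{\hgt(y):y\in\gamma(x)\}$ otherwise.

Let $O$ consist of the ordinals $\le\omega$ and the set terms whose elements are finite ordinals. It is closed under
generators. We write $o(x)$ for the least $i$ such that $\gamma^i(x)\sset O$.
\end{Def}

For $x\in M_k$, we have $\lh{P(x)}>k$ iff $2^{\lh x}>k$. In that case, $P(x)$ contains a singleton other than
$\{\nul\}$, so it is not a set of ordinals. Also, $P(x)$ determines $x$ as its largest element. Consequently, reading
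$\fP$ as~$P$ is a bijection from admissible terms onto~$M_k$, and we identify the two. Under this identification,
$O=P(\omega)$.

We record a few elementary facts. First, $o(x)\le\hgt(x)$, and
\begin{equation}\label{eq:o}
\gamma^i(x)\nsubseteq O\implies o(x)=i+\max\{o(y):y\in\gamma^i(x)\}.
\end{equation}
Second, $\gamma^{o(x)+1}(x)$ consists of ordinals, and ordinals have width at most~$k$, hence
\begin{equation}\label{eq:wd}
\wid(x)\le k^{o(x)+2}.
\end{equation}
Third, a term is determined by its kind and its generators. Thus, if $\lh X\le m$, there are at most $\beta(m,i)$ terms
$x$ with $\gamma^i(x)\sset X$, where $\beta(m,0)=m$ and $\beta(m,i+1)=4(\beta(m,i)+1)^k$.
\begin{Lem}\label{lem:mem}
Let $u,w\in M_k$, and write $w=\fP^jz$, where $z$ is not a power term. Then $u\in w$ if and only if one of the
following holds.
\begin{enumerate}
\item $j=0$, $z$ is a set term, and $u\in\gamma(z)$.
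\item $j=0$, $z$ is a constant, and $u$ is an ordinal smaller than~$z$.
\item $j>0$, $z$ is a set term, and each $v\in\gamma^{j-1}(u)$ is a set term with $\gamma(v)\sset\gamma(z)$.
\item $j>0$, $z$ is a constant, $o(u)<j$, and either $z=\omega$ or $\gamma^{j+z}(u)=\nul$.
\end{enumerate}
\end{Lem}
\begin{proof}
The case $j=0$ is clear. We claim that $u\sset P(x)$ iff $\gamma(u)\sset P(x)$. For set terms, there is nothing to
prove. If $u$ is a power term or a numeral, its generator is its largest element under inclusion, and $P(x)$ is closed
under subsets within~$M_k$. For $u=\omega$, both sides say that $\omega\sset x$.

By induction on $j>0$, it follows that $u\in P^j(z)$ iff $\gamma^{j-1}(u)\sset P(z)$. The subsets of a set term are set
terms, which gives (iii). For (iv), we have $P(\omega)=O$, and for finite~$z$, the set $P(z)$ consists of those
$v\in O$ for which $\gamma^{z+1}(v)=\nul$.
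\end{proof}

We will apply Lemma~\ref{lem:fr} with the width as the norm. The same term can occur inside another at many different
depths, and we need to keep these occurrences apart.
\begin{Def}\label{def:nodes}
A \emph{node} is a pair $p=\p{j,x}$ consisting of an integer $\dep p=j$, its \emph{depth}, and a term $\tm p=x$. The
kind, height, width, and $o$-value of a node are those of its term. The \emph{shift} of $p$ by $\delta\in\mathbb Z$ is
$p+\delta=\p{j+\delta,x}$.

For $h\ge j$, the \emph{level} of $p$ at depth~$h$ is $p^h=\{h\}\times\gamma^{h-j}(x)$. Members of the levels of~$p$,
including $p$ itself, are its \emph{descendants}, and members of $p^{j+1}$ are its \emph{children}. A \emph{path} is a
sequence of nodes, each a child of the previous one. A term $a$ used as a node stands for $\p{0,a}$.
\end{Def}
\begin{Lem}\label{lem:s1s}
Truth in $\sM_k$ is decidable for sentences in which each quantifier is restricted to elements of width at most a given
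number.
\end{Lem}
\begin{proof}
Consider directed graphs with vertex set included in $\omega\times\{1,\dots,w\}$, in which each vertex is labelled with
a kind and has at most $k$ successors, all in the next layer. Such a graph is given by a tuple of subsets of~$\omega$
whose length depends only on~$w$. Call it a \emph{code} if the following conditions hold.
\begin{itemize}
\item Layer $0$ has a single vertex, from which all vertices are reachable.
\item All but finitely many vertices are of kind~$\omega$.
\item Each vertex that is not a set vertex has exactly one successor. For kind~$\omega$, the successor is of
kind~$\omega$. For a numeral vertex, it is a numeral vertex or it denotes the ordinal~$k$, which is a property of the
next $k+1$ layers. For a power vertex, it is not a set vertex with at most $\log_2k$ successors.
\item No two distinct vertices in the same layer are bisimilar.
\end{itemize}
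Under the first three conditions, each vertex denotes a term, and two vertices denote the same term iff they are
bisimilar. Hence the codes are exactly the copies of the graphs of descendants of elements of~$M_k$ of width at
most~$w$.

A bisimulation that relates each layer $i$ of one graph to the layer $i$ (or $i+1$) of another is again given by
finitely many subsets of~$\omega$. Thus, S1S can express that a graph is a code, and that two vertices in equal or
adjacent layers of two codes denote the same term. Whether a vertex denotes a finite ordinal, or an element of~$O$,
depends on a bounded number of layers. Finally, the comparisons with~$z$ in cases (ii) and (iv) of Lemma~\ref{lem:mem}
both say that for all~$i$, if layer $i+1$ of the code of $\fP^jz$ is empty, then so is layer~$i$ of the code of~$u$.
Equality and membership between codes are therefore definable in S1S, effectively in the widths.
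\end{proof}

Next, we describe the part of a tuple that a formula is able to see.
\begin{Def}\label{def:sim}
Let $K\ge k$. A level is \emph{$K$-narrow} if it has at most $K$ elements. For a set $R$ of nodes, put $D^K_0(R)=R$,
and let $D^K_{r+1}(R)$ be the union of all $K$-narrow levels of nodes from $D^K_r(R)$. These sets increase with $K$
and~$r$.

For $n\ge2^k$ and tuples $\ob a,\ob b$ from~$M_k$, we write $\ob a\sim_n\ob b$ if there is a depth-preserving bijection
$f\colon D^n_n(\ob a)\to D^n_n(\ob b)$ with $f(\ob a)=\ob b$ such that:
\begin{itemize}
\item[(S1)] If $\lh{\dep p-\dep q}\le n$, then $\tm p=\tm q$ iff $\tm f(p)=\tm f(q)$.
\item[(S2)] $o(f(p))=o(p)$ for all~$p$.
\item[(S3)] If $p\in D^n_{n-1}(\ob a)$, then $p$ and $f(p)$ are of the same kind. Whenever one of the levels $p^h$,
$f(p)^h$ is $n$-narrow, so is the other, and $f[p^h]=f(p)^h$.
\end{itemize}
\end{Def}

By (S3), $f$ maps $D^K_r(\ob a)$ onto $D^K_r(\ob b)$ for all $K,r\le n$, so $\sim_n$ is symmetric. Moreover,
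\begin{equation}\label{eq:fix}
p\in D^n_{n-2}(\ob a)\text{ and }\wid(p)\le n\implies f(p)=p.
\end{equation}
Indeed, (S3) applies to all descendants of such a~$p$, and we can use induction on the height.

Condition (S1) only concerns nodes of nearby depths. This is essential: there are too few terms of bounded width to
reproduce all inequalities between distant nodes.
\begin{Lem}\label{lem:atomic}
If $\ob a\sim_n\ob b$, then $\ob a$ and $\ob b$ satisfy the same atomic formulas in~$\sM_k$.
\end{Lem}
\begin{proof}
Equalities are preserved by (S1). Let $a_0\in a_1=\fP^jz$, as in Lemma~\ref{lem:mem}. The levels of $a_1$ at depths
$0,\dots,j$ are singletons, so $b_1=\fP^jz'$, where $f(\p{j,z})=\p{j,z'}$, and $z'$ is of the same kind as~$z$. If $z$
is a constant, then $z'=z$ by~\eqref{eq:fix}.

In case (i), the node $\p{1,a_0}$ is a child of~$a_1$, and we use (S3) and (S1). In case (ii), $b_0=a_0$
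by~\eqref{eq:fix}. In case (iii), the level of $a_0$ at depth $j-1$ has at most $2^k$ nodes, so $f$ maps it onto the
corresponding level of~$b_0$. Kinds and children of these nodes are preserved by (S3), and their equalities with
children of $\p{j,z}$ by (S1). Case (iv) follows from (S2), and (S3) for an empty level. Thus, $b_0\in b_1$.
\end{proof}

The sets $D^K_r(R)$ can be arbitrarily large, but only a bounded part of them is relevant at any given depth. To prove
this, we use the following observation. Each level of a descendant of~$p$ is included in the level of $p$ at the same
depth. Suppose that $q\in D^K_r(p)$ is witnessed by $p=p_0,\dots,p_r=q$, where $p_{i+1}$ is in a $K$-narrow level
of~$p_i$. Then there is a path through all the~$p_i$, which we call a \emph{witnessing path}, and $q\in D^K_{r-i}(v)$
for every node $v$ that lies on this path at or after~$p_i$.
\begin{Lem}\label{lem:front}
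Let $R$ be a finite set of nodes, $r\ge1$, and $j\in\mathbb Z$. There is a set $F_j$ of at most $\lh R(K+1)^r$ nodes
with the following property. Every $q\in D^K_r(R)$ with $\dep q\le j$ is a descendant of some $p\in D^K_{r-1}(R)$ that
has a $K$-narrow level $p^h\sset F_j$ with $\dep q\le h\le j$.
\end{Lem}
\begin{proof}
We obtain the bound $\lh R(K+\dots+K^r)$ by induction on~$r$. We may assume that $R=\{p\}$ and $\dep p\le j$. Let
$h\le j$ be largest such that $p^h$ is $K$-narrow, and put $p^h$ into~$F_j$. This takes care of all $q$ with
$\dep q\le h$, and there are no others if $r=1$. If $h<\dep q\le j$, then a witnessing path for~$q$ has
$\dep p_1\le h$, and it passes through~$p^h$. Thus, $q\in D^K_{r-1}(p^h)$, and we add to $F_j$ the set given by the
induction hypothesis for $p^h$ and $r-1$.
\end{proof}

The point of the next lemma is that its bounds do not depend on~$\Delta$.
\begin{Lem}\label{lem:short}
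Let $V=D^K_r(R)$, $\rho\ge\lh R(K+1)^r$, and $r,\Delta,L\ge1$.
\begin{enumerate}
\item $V$ has at most $\rho$ nodes of each depth.
\item Let $\pi$ be a path whose last node has height at least~$\Delta$. In any interval $[a,a+\Delta]$, there are at
most $\rho$ integers $\delta$ such that $\pi+\delta$ meets~$V$.
\item Let $q_0,\dots,q_t$ be nodes such that $q_{i+1}\in D^K_L(q_i)$ for $i<t$, and $\hgt(q_t)\ge2\Delta$. Assume that
for each $i\le t$, we have $q_i+\delta_i\in V$ for some $\lh{\delta_i}\le\Delta$. Then
$q_t\in D^K_{\rho^2(L+1)}(q_0)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i): All nodes of $V$ of depth~$j$ belong to~$F_j$.

(ii): Let $\pi$ consist of the nodes $\p{j,x_j}$, $j_0\le j\le j_1$. Prolong it to depth $j_1+\Delta$ so that the
heights strictly decrease. Suppose $\p{j+\delta,x_j}\in V$ with $j\le j_1$, and put $F=F_{j_1+a+\Delta}$. By
Lemma~\ref{lem:front}, $F$ includes a level of this node at some depth $h\le j_1+a+\Delta$. Since
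$h-\delta\le j_1+\Delta$, we get $\p{h,x_{h-\delta}}\in F$. This element of $F$ determines~$\delta$, as the terms $x_j$
are distinct.

(iii): Concatenate witnessing paths for $q_{i+1}\in D^K_L(q_i)$ into a path~$\pi$, and let $j=\dep q_t$. By (ii), the
$\delta_i$ take at most $\rho$ values. Mark each node $v$ of $\pi$ such that $v+\delta\in F_{j+\delta}$ for one of
these values~$\delta$. There are at most $\rho^2$ marked nodes.

By Lemma~\ref{lem:front}, applied to $q_i+\delta_i$ and the depth $j+\delta_i$, there is a marked node
$v\in D^K_1(q_i)$ at or after~$q_i$. Unless $v=q_t$, the first $q_{i'}$ strictly after $v$ belongs to $D^K_L(v)$.
Starting from~$q_0$, repeat these two moves. Each round uses a different marked node, so we reach $q_t$ in at most
$\rho^2$ rounds.
\end{proof}

We are ready for the extension lemma. Its proof compresses $\ob a,c$ to a skeleton, in which long stretches that cannot
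be observed are replaced with single edges. It then rebuilds the skeleton over~$\ob b$, filling the long edges with
standard terms.
\begin{Lem}\label{lem:ext-m}
Given $n\ge2^k$ and $l$, we can compute $N\ge n$ with the following property. If $\ob a\sim_N\ob b$ are $l$-tuples
from~$M_k$, $\wid(b_i)\le w$ for $i<l$, and $c\in M_k$, then there is $d\in M_k$ such that $\ob a,c\sim_n\ob b,d$ and
$\wid(d)\le N(w+1)$.
\end{Lem}
\begin{proof}
Put
\[K=2n+2nk^n\beta(nk^n,n),\qquad\rho=(l+1)(K+1)^n,\]
and for a number $L$ to be chosen presently,
\[s=\rho^2(L+1)+2L,\qquad B=(l+1)(K+1)^s,\qquad\Delta=nB,\qquad K'=k^{2\Delta+2}.\]
A \emph{label} is a set of height less than~$L$ that is hereditarily of size at most~$2$ and is not an ordinal. Since
$u$ objects form at least $u^2/2$ sets of size at most~$2$, the number of labels grows doubly exponentially in~$L$. On
the other hand, $B$ and $\Delta$ grow only exponentially. We fix the least $L\ge K+2$ for which there are more than
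\begin{equation}\label{eq:labels}
(6\Delta+1)(2k+1)B^2
\end{equation}
labels. We take $N\ge\max\{K',3\Delta,2s+4\}$, and large enough for the estimate in Step~6.

Let $f$ witness $\ob a\sim_N\ob b$. Let $R$ be the set of nodes $\ob a,c$, and $V=D^K_n(R)$. The nodes in
$D^K_{n-1}(R)$ are called \emph{observers}. A term or node is \emph{tall} if its $o$-value is at least $2\Delta$, and
\emph{flat} otherwise. Tall nodes have height at least~$2\Delta$. Flat nodes have width at most~$K'$ by~\eqref{eq:wd},
and their descendants are flat.

\step{Step 1: the skeleton}
We construct a set $U\supseteq R$ of descendants of~$R$, and assign a \emph{length} $\ell(q)\ge1$ to each $q\in U$. The
\emph{successors} of $q$ are the nodes in its level at depth $\dep q+\ell(q)$, and they are put into~$U$.

We process the tall terms $x$ in order of decreasing height. When we come to~$x$, the finitely many nodes of $U$ with
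term~$x$ are already known. List them by depth, and split the list into \emph{classes} at all gaps greater than~$n$.
For a class~$Q$, let $m\ge1$ be least such that some $q'\in Q$ is a descendant of an observer whose level at depth
$\dep q'+m$ is $K$-narrow. Such an $m$ exists, since all sufficiently deep levels of the nodes in $R$ have at most one
element. For all $q\in Q$, put
\[m(q)=m,\qquad\ell(q)=\begin{cases}1,&m\le L,\\m,&m>L.\end{cases}\]
Finally, flat nodes get length~$1$, so all their descendants are put into~$U$.

The successors of any node form one of its $K$-narrow levels. We call $q$ a \emph{jump} if $\ell(q)>1$, and we say that
it \emph{crosses} $h$ if $\dep q<h<\dep q+\ell(q)$. A \emph{walk} is a sequence of nodes of~$U$, each a successor of
the previous one, and reachability will refer to walks. For $p\in U$ and $h\ge\dep p$, let $U_p^h$ be the set of nodes
of depth~$h$ reachable from~$p$, and $J_p^h$ the set of jumps reachable from~$p$ that cross~$h$. By induction on
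$h-\dep p$,
\begin{equation}\label{eq:dec}
p^h=U_p^h\cup\bigcup_{q\in J_p^h}q^h.
\end{equation}
The minimality of $m$ ensures that
\begin{equation}\label{eq:noskip}
p\in U\text{ is an observer and $p^h$ is $K$-narrow}\implies J_p^h=\nul.
\end{equation}
It follows inductively that $V\sset U$. Also, no observer is a jump, as its children form a $K$-narrow level.

\step{Step 2: bounds on the skeleton}
If two nodes are in the same class, then so are their corresponding tall successors. Hence a walk of tall nodes can be
shifted so as to start at any other member of the class of its first node, and each node stays in its class.

Call a tall node \emph{anchored} if its class meets~$V$. If a walk of tall nodes leads from $p$ to a node $q$ of depth
$\dep p+m(p)$, then $q$ is anchored: shift the walk to the node $q'$ from the definition of~$m(p)$. In particular, tall
successors of jumps are anchored. A walk $p_0,\dots,p_L$ without jumps before its last node passes through the depth
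$\dep p_0+m(p_0)$. Thus,
\begin{equation}\label{eq:anch}
\text{in any walk $p_0,\dots,p_L$ of tall nodes, one of $p_1,\dots,p_L$ is anchored.}
\end{equation}
Moreover, \emph{every jump $q$ is anchored}. Indeed, $q\notin R$, so $q$ is a successor of a tall node~$p$. If
$2\le m(p)\le L$, then $m(q)<m(p)$ by the same shift, and $q$ is not a jump. Otherwise $\dep q=\dep p+m(p)$.

We now prove that
\begin{gather}
\label{eq:diam}\text{the depths of any two nodes in a class differ by at most $\Delta$,}\\
\label{eq:reach}\text{if $q$ is tall and reachable from $p$, then $q\in D^K_s(p)$,}
\end{gather}
by simultaneous downward induction on the height of the term $x$ of the class, or of~$q$. On a walk from $p$ to~$q$,
all nodes before $q$ are tall and of greater height. By the induction hypothesis, the anchored ones among them can be
shifted into $V$ by at most~$\Delta$. By~\eqref{eq:anch}, they cut the walk into pieces of at most $L$ steps, so
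Lemma~\ref{lem:short}\,(iii) gives~\eqref{eq:reach}. In particular, all nodes of $U$ with term~$x$ lie in $D^K_s(R)$.
By Lemma~\ref{lem:short}\,(ii) for a one-node path, at most $B$ of them have depths in any interval of length
$\Delta=nB$. Since consecutive depths in a class differ by at most~$n$, each class has at most $B$ members, and
\eqref{eq:diam} follows.

A flat node of $U$ is a descendant of a flat node that belongs to~$R$ or is a successor of a tall node. Hence
$U\sset D^{K'}_{s+2}(R)$. Likewise, the set $U_0$ of nodes reachable from $\ob a$ is included in
$D^{K'}_{s+2}(\ob a)$. Thus, (S3) for~$f$ applies to all nodes of~$U_0$, and $f$ fixes the flat ones
by~\eqref{eq:fix}.

\step{Step 3: construction of $d$}
A tall node $q\in U$ is \emph{old} if its class contains a node $q^\circ\in U_0$, and \emph{new} otherwise. By
recursion on height, we define terms $G(q)$ for $q\in U$, constant on classes, such that
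\begin{equation}\label{eq:G}
\gamma^{\ell(q)}(G(q))=\{G(y):y\text{ is a successor of }q\},\qquad o(G(q))=o(q),
\end{equation}
and $G(q)$ is of the same kind as~$q$ unless $q$ is a new jump. Write $X$ for the set of values of $G$ on the
successors of~$q$. For tall~$q$, it depends only on the class of~$q$.

If $q$ is flat, put $G(q)=\tm q$. If $q$ is old, put $G(q)=\tm f(q^\circ)$. This does not depend on the choice of
$q^\circ$ by (S1) and~\eqref{eq:diam}, and \eqref{eq:G} follows from (S2) and (S3). If $q$ is new and not a jump, its
term is a set term or a power term, and we let $G(q)$ be the term of the same kind with generators~$X$. It has the
right $o$-value by~\eqref{eq:o}.

Let now $q$ be a new jump, with term $x$ and length $m>L$. If $o(x)>m$, put $e=m$ and $Y=X$. Otherwise, the successors
of $q$ are flat, so $X=\gamma^m(x)$. In this case, put $e=o(x)-1$, and let $Y\sset\gamma^e(x)$ consist of one term
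outside~$O$ and, for each $z\in X$, one term $y$ with $z\in\gamma^{m-e}(y)$. In both cases,
\[L\le e\le m,\qquad\lh Y\le K+1,\qquad Y\nsubseteq O,\qquad\bigcup_{y\in Y}\gamma^{m-e}(y)=X,\qquad
e+\max_{y\in Y}o(y)=o(x).\]
For a set $Z$ of terms with $1\le\lh Z\le2^i$, let $[Z]_i$ be a term obtained from $Z$ by $i$ rounds of partitioning
into blocks of size at most~$2$, ending with a single block. Thus, $\gamma^i([Z]_i)=Z$, and the earlier levels have at
most $\lh Z$ elements. Let $W$ be the set of the $n+1$ ordinals $m-2n-2,\dots,m-n-2$, and define
\[G(q)=\bigl\{\{[Y]_{e-2},[W]_{n-1}\},\ \lambda\bigr\}\cup\{i:i<k-2\},\]
where $\lambda$ is a label. This is a set term with $k$ elements, and $\lambda$ is the only label among them. The terms
from $Y$ occur in it at depth~$e$, and the ordinals from~$W$ at depth $n+1$. The contributions of $W$, $\lambda$, and
the ordinals $i$ lie in~$O$ from depth $e$ on, and they vanish before depth~$m$. Hence \eqref{eq:G} holds. The ordinals
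from $W$ also ensure that
\begin{equation}\label{eq:wide}
n<i<m-n\implies\lh{\gamma^i(G(q))}>n.
\end{equation}

We choose the labels one class at a time. Fix a member $q$ of the class, and call a node \emph{nearby} if its depth is
within $3\Delta$ of $\dep q$. We require that $\lambda$ is not
\begin{itemize}
\item[(a)] a generator of the term of a nearby tall node of~$U$,
\item[(b)] the label already chosen for another class with a nearby member, or
\item[(c)] a generator of the term of a nearby node of $D^K_{2s}(\ob b)$.
\end{itemize}
By \eqref{eq:reach} and Lemma~\ref{lem:short}\,(i), the number of excluded terms is at most~\eqref{eq:labels}, so the
choice is possible.

Put $g(q)=\p{\dep q,G(q)}$ and $d=G(c)$. We have $g(\ob a)=\ob b$. From \eqref{eq:G}, we get the counterpart
of~\eqref{eq:dec}:
\begin{equation}\label{eq:dec2}
g(p)^h=g[U_p^h]\cup\bigcup_{q\in J_p^h}g(q)^h.
\end{equation}
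Together with \eqref{eq:noskip}, this gives
\begin{equation}\label{eq:lev}
p\text{ is an observer and $p^h$ is $K$-narrow}\implies g(p)^h=g[p^h],
\end{equation}
and therefore $g[V]\sset D^K_n(\ob b,d)$. As $G$ is constant on classes, the image of an anchored node can be shifted
into $D^K_n(\ob b,d)$ by at most~$\Delta$. Also, $g$ preserves tallness, and it takes the successors of~$q$ onto a
$K$-narrow level of~$g(q)$. The proof of \eqref{eq:reach} thus applies to the image of a walk, and shows that
\begin{equation}\label{eq:reach2}
\text{if $q$ is tall and reachable from $p$, then $g(q)\in D^K_s(g(p))$.}
\end{equation}

\step{Step 4: equalities}
We claim that for $q,q'\in U$ with $\lh{\dep q-\dep q'}\le n$,
\begin{equation}\label{eq:inj}
\tm q=\tm q'\iff G(q)=G(q').
\end{equation}
If the terms are equal, the nodes are flat or in the same class, so $G(q)=G(q')$. We prove the converse by induction on
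$\hgt(q)+\hgt(q')$. Since $G$ preserves $o$-values, either both nodes are flat, and we are done, or both are tall.

\emph{Case 1: both nodes are new.} If neither is a jump, they are of the same kind, and their children have the same
set of $G$-values. By the induction hypothesis, their terms have the same generators, and so are equal. Suppose that
$q$ is a jump with label~$\lambda$. If $q'$ is not a jump, then $\lambda=G(y)$ for a child $y$ of~$q'$. As $\lambda$ is
flat, this means that $\lambda=\tm y$, contrary to~(a). So $q'$ is a jump with the same label, and it is in the class
of~$q$ by~(b).

\emph{Case 2: one of the nodes, say $q'$, is old.} Let $v\in U_0$ be in the class of~$q'$, and put
$\delta=\dep v-\dep q$. Then $\lh\delta\le2\Delta$, and $g(q)+\delta=f(v)\in D^K_s(\ob b)$ by~\eqref{eq:reach}. For
every tall $z$ reachable from~$q$, \eqref{eq:reach2} now gives $g(z)+\delta\in D^K_{2s}(\ob b)$, so
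\[g(z)+\delta=f(z^*)\quad\text{for a unique }z^*\in D^K_{2s}(\ob a).\]
We show by induction on the height of~$z$ that $\tm z^*=\tm z$. This suffices, as $q^*=v$.

If $z$ is old, then $f(z^*)$ and $f(z^\circ)$ have the same term, and their depths differ by at most $3\Delta$, so (S1)
applies. By (c), $z$ cannot be a new jump. Let $z$ be new and not a jump. By (S3), $z^*$ is of the same kind as~$z$,
and its children are the nodes $f^{-1}(g(y)+\delta)$, where $y$ ranges over the children of~$z$. Each such node has the
same term as~$y$. For tall~$y$, this is the induction hypothesis, and for flat~$y$, it follows from \eqref{eq:fix}
for~$f^{-1}$. Thus, $\tm z^*=\tm z$, and \eqref{eq:inj} is proved.

We can now check that all terms $G(q)$ are admissible, so that $d\in M_k$. By induction on height, the only case to
consider is $G(q)=\fP G(y)$, where $q$ is new, its term is a power term, and $y$ is its child. If $y$ is a new jump,
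then $G(y)$ has $k$ elements. Otherwise, $G(y)$ has the same kind and number of generators as $\tm y$, by (S3) if $y$
is old, and by \eqref{eq:G} and~\eqref{eq:inj} if it is not. In either case, $\fP G(y)$ is admissible.

\step{Step 5: narrow levels}
Let $p$ be an observer such that $g(p)^h$ is $n$-narrow. We show that $p^h$ is $K$-narrow by estimating the parts
of~\eqref{eq:dec}. Let $Z$ be the set of terms in $g(p)^h$, so that $\lh Z\le n$. By \eqref{eq:dec2}
and~\eqref{eq:inj}, we have $\lh{U_p^{h+i}}\le nk^i$ for all $i\ge0$. In particular, $U_p^h$ contributes at most $n$
nodes.

If $q\in J_p^h$ is old, then $g(q)^h$ is $n$-narrow, and it is a shift of a level of $f(q^\circ)$. By (S3), every node
of $q^h$ can be shifted by at most $\Delta$ to a node whose $f$-image has its term in~$Z$. By (S1), all old jumps
together contribute at most $n$ nodes.

If $q\in J_p^h$ is new, then by~\eqref{eq:wide}, there is $1\le i\le n$ such that $\dep q=h-i$ or
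$\dep q+\ell(q)=h+i$. Fix~$i$. In the first case, $\gamma^i(G(q))\sset Z$. By~\eqref{eq:inj}, there are at most
$\beta(n,i)$ such jumps, and each contributes at most $k^i$ nodes. In the second case, every $y\in q^h$ satisfies
$y^{h+i}\sset U_p^{h+i}$, and there are at most $\beta(nk^i,i)$ such nodes $y$ altogether. Summing up,
\[\lh{p^h}\le2n+nk^n\beta(n,n)+n\beta(nk^n,n)\le K.\]

Consequently, if $p$ is an observer and either of $p^h$, $g(p)^h$ is $n$-narrow, then $g$ is a bijection between these
levels, by \eqref{eq:lev} and~\eqref{eq:inj}. Since observers are not jumps, $g$ also preserves their kinds. It follows
that $g$ restricts to a bijection $D^n_n(\ob a,c)\to D^n_n(\ob b,d)$ satisfying (S3). Conditions (S1) and (S2) hold by
\eqref{eq:inj} and~\eqref{eq:G}. Thus, $\ob a,c\sim_n\ob b,d$.

\step{Step 6: the width}
We estimate \eqref{eq:dec2} for $p=c$. By Step~2 and Lemma~\ref{lem:short}\,(i), $U$ has at most $(l+1)(K'+1)^{s+2}$
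nodes of depth~$h$.

Let $q$ be a jump that crosses~$h$. As it is anchored, its class contains a node $q+\delta\in V$ with
$\lh\delta\le\Delta$, which crosses $h+\delta$. Apply Lemma~\ref{lem:front} to $V$ and the depth $h+\delta$. The node
$q+\delta$ is a descendant of an observer with a $K$-narrow level included in $F_{h+\delta}$, at a depth between
$\dep q+\delta$ and $h+\delta$. By the minimality of $m(q)$, this depth is $\dep q+\delta$, so
$q+\delta\in F_{h+\delta}$. Hence at most $(2\Delta+1)\rho$ jumps cross~$h$.

If such a jump $q$ is old, then $G(q)$ is the term of a descendant of some~$b_i$, so $\lh{g(q)^h}\le w$. If it is new,
the construction and \eqref{eq:wd} give $\lh{g(q)^h}\le(K+1)k^3+(n+1)k+k^L$. All these constants are computable from
$n$ and~$l$, and we can choose $N$ in advance so that the total is at most $N(w+1)$.
\end{proof}
\begin{Thm}\label{thm:mk}
For each $k\ge2$, the structure $\sM_k$ is a transitive model of $\ax{Ext}$, $\ax{Emp}$, $(\ax V_k)$, $\ax{Pow}$,
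$\ax{Inf}$, $\ax{Fnd}$, and $\ax{AC}$ whose theory is decidable.
\end{Thm}
\begin{proof}
The axioms hold by Lemma~\ref{lem:mk-ax}. The three hypotheses of Lemma~\ref{lem:fr} are Lemmas \ref{lem:atomic},
\ref{lem:ext-m}, and~\ref{lem:s1s}.
\end{proof}

\section{Classification and complexity}\label{sec:class}

We now have a model for every fragment not covered by Proposition~\ref{prop:undec}.
\begin{Thm}\label{thm:class}
A fragment $T$ of ZFC is essentially undecidable if and only if it includes
\[\ax{Pow}+\ax{Sep},\qquad\ax{Pow}+\ax{Rep},\qquad\ax{Inf}+\ax{Rep},\]
or $\ax{Pair}+\ax{Un}$ together with one of $\ax{Emp}$, $\ax{Inf}$, $\ax{Sep}$, $\ax{Rep}$, $\ax{Fnd}$. If $T$ contains
$\ax{Emp}$ and is not essentially undecidable, it has a transitive model with a decidable theory.
\end{Thm}
\begin{proof}
The listed fragments are essentially undecidable by Proposition~\ref{prop:undec}. Suppose that $T$ includes none of
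them. If it contains both $\ax{Pair}$ and $\ax{Un}$, then $T\sset\{\ax{Ext},\ax{Pair},\ax{Un},\ax{Pow},\ax{AC}\}$, and
$T$ holds in the one-element structure $x=\{x\}$.

Otherwise, $T$ contains at most one of $\ax{Pair}$ and $\ax{Un}$. Its axioms among $\ax{Pow}$, $\ax{Inf}$, $\ax{Sep}$,
$\ax{Rep}$ are included in one of the column headings of the following table.
\[\begin{array}{c|ccc}
&\ax{Sep}+\ax{Rep}&\ax{Sep}+\ax{Inf}&\ax{Pow}+\ax{Inf}\\\hline
\ax{Un}&\{\nul\}&\pw(\omega)&\omega+\omega\\
\ax{Pair}&H_2&A_2&M_2
\end{array}\]
We claim that each entry is a transitive model of its row, its column, $\ax{Ext}$, $\ax{Emp}$, $\ax{Fnd}$, and
$\ax{AC}$, and that its theory is decidable.

In the first row, the union of a set of ordinals is an ordinal, and the power set of $\alpha$ in $\omega+\omega$ is
$\alpha+1$. A disjoint family of nonempty ordinals has at most one member, which gives choice. The other axioms are
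immediate. The structure $\{\nul\}$ is finite, and the other two are interpretable in S1S; for $\omega+\omega$, put the
even numbers before the odd ones.

In the second row, $H_2$ satisfies the axioms because subsets, images, and transversals of a set of size at most~$2$
have size at most~$2$. Its theory is decidable by Je\v r\'abek~\cite{jer}. The last two entries are covered by Theorems
\ref{thm:ak} and~\ref{thm:mk}.
\end{proof}
\begin{Rem}
The models in the table are well founded, and the second row is available for every $k\ge2$. Thus, the classification
of fragments containing $\ax{Emp}$ is unchanged if we strengthen $\ax{Fnd}$ to the schema of $\in$-induction, and
$\ax{Pair}$ to any finite part of~$\vs$. In the other direction, Proposition~\ref{prop:undec} uses separation and
replacement only for quantifier-free formulas, so it is also unchanged if we restrict these schemata to any class that
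contains such formulas.
\end{Rem}

Let $2^0_n$ denote a tower of $n$ twos with $0$ on top. Ferrante and Rackoff~\cite{ferr-rack} proved that for every
consistent theory with a pairing function, there is $\varepsilon>0$ such that any decision procedure takes time at
least $2^0_{\varepsilon n}$ for infinitely many input lengths~$n$. By~\cite{jer}, this bound is attained by~$\sH_k$ up
to the value of~$\varepsilon$. The same holds for our two models.
\begin{Prop}
For each fixed $k\ge2$, the theories of $\sA_k$ and $\sM_k$ are decidable in time $2^0_{O(n)}$.
\end{Prop}
\begin{proof}
In Lemmas \ref{lem:ext-a} and~\ref{lem:ext-m}, the number $N$ can be taken to be an elementary recursive function of
its arguments. For the latter, note that $\beta$ grows doubly exponentially, and that $L=O(K+\log\rho)$. For a sentence
with $r$ quantifiers, the bounds $w_l$ in Lemma~\ref{lem:fr} are therefore at most $2^0_{O(r)}$. The resulting sentence
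of S1S is computable in time elementary in these bounds and the input, and it has $O(r)$ quantifier alternations. The
automata-theoretic decision procedure for S1S costs a bounded number of exponentials per alternation.
\end{proof}

\section{Conclusion}

Over the empty set axiom, the incompleteness of a fragment of ZFC is always due to just two of its axioms. Whenever the
four critical pairs are avoided, a decidable completion is provided by an explicit transitive model. Such a model can
contain all unordered pairs, an infinite set, and either all subsets or all power sets of its elements.

Our proofs do not produce a natural axiomatization of $\Th(\sM_k)$ comparable to the one known for $\Th(\sH_k)$, and it
would be interesting to find one. We also leave open whether pairing and power set still have a decidable extension
after adding other elementary operations, such as set difference or Cartesian product.

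\end{document}
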